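\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathbf B}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{An x-ray estimate in $\R^n$ under the convex Wolff axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an x-ray estimate at Wolff's exponent $p=\frac{n+2}2$ whose remaining exponents are optimal up to $\eps$, in every dimension. Nothing is assumed about the directions of the tubes: it is enough that no convex set contains too many of them. This weakens the hypothesis and strengthens the conclusion of a theorem of {\L}aba and Tao.
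\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge3$ and put $d=n-1$. We identify $l=(x,v)\in\R^d\times\R^d$ with the segment $l(t)=(x+tv,t)$, $0\le t\le1$, and write $\mathcal G$ for the set of segments with $|x|,|v|\le1$. The x-ray transform is the function $Xf(l)=\int_0^1f(l(t))\,dt$ on $\mathcal G$. A conjecture of Drury \cite{Dr} and Christ \cite{Ch} asserts that
\begin{equation}\label{xray}
\|Xf\|_{L^q_vL^r_x}\lesssim\|f\|_{L^p_\alpha}
\end{equation}
holds unless it is ruled out by a small ball, a thin tube or a Besicovitch set. At Wolff's exponent $p$, the strongest case of the conjecture is $\alpha=0$ and
\begin{equation}\label{endpt}
p=\frac{n+2}2,\qquad q=\frac{(n-1)(n+2)}n,\qquad r=\frac{(n-1)(n+2)}{n-2}.
\end{equation}

Such bounds are usually proved in a discrete form. Let $\A\subset\mathcal G$ be $\delta$-separated, and let $T_l$ be the $\delta$-neighbourhood of $l$. One assumes that
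\begin{equation}\label{parallel}
\text{each $\delta$-ball contains the direction $v$ of at most $m$ segments of $\A$,}
\end{equation}
and seeks the estimate
\begin{equation}\label{discrete}
\Big\|\sum_{l\in\A}\chi_{T_l}\Big\|_{p'}\lesssim\delta^{-\frac np+1-\eps}\,m^{\frac1q-\frac1r}\,(\delta^{n-1}\#\A)^{\frac1{q'}}.
\end{equation}
For $p,q$ as in \eqref{endpt}, Wolff obtained this with $r=\infty$ in \cite{W1}, and with the sharp $r$ when $n=3$ in \cite{W2}. {\L}aba and Tao \cite{LT} obtained $r=2(n+2)$ for all $n$. Our main result reaches the sharp $r$, and replaces \eqref{parallel} by the convex Wolff axioms, in the form used by Wang and Zahl \cite{WZ}.

\begin{theorem}\label{main}
Let $\eps>0$, $0<\delta<1$ and $m\ge1$. Let $\A\subset\mathcal G$ be $\delta$-separated, and suppose that
\begin{equation}\label{convex}
\#\{l\in\A:T_l\subset K\}\le m\,\delta^{1-n}|K|\quad\text{for every convex }K\subset\R^n.
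\end{equation}
Then \eqref{discrete} holds with $p,q,r$ as in \eqref{endpt}.
\end{theorem}

The powers of $\delta$, $m$ and $\#\A$ are sharp. Up to $\delta^{-\eps}$, equality holds for a single tube, for a bush of $\delta^{1-n}$ tubes, and for a maximal $\delta$-separated subset of $\mathcal G$. Since \eqref{parallel} implies \eqref{convex} up to a constant, we also get the following.

\begin{corollary}\label{cor}
For every $\eps>0$, \eqref{xray} holds with $p,q,r$ as in \eqref{endpt} and $\alpha=\eps$.
\end{corollary}

As an illustration, suppose that $\#\A\sim m\delta^{1-n}$ and that \eqref{convex} holds. Theorem \ref{main} and H\"older's inequality give
\[
\Big|\bigcup_{l\in\A}T_l\Big|\gtrsim\delta^{\frac{n-2}2+\eps}\,m^{\frac{n-2}{2n-2}}.
\]
The estimate of \cite{LT} gives the factor $m^{1/4}$, and is stated under \eqref{parallel}.

When directions are used, larger values of $p$ are available; see \cite{HRZ,KZ}, and the recent preprints \cite{OAI} on dimensions three and four. In particular Oberlin \cite{Ob} obtained the sharp $q$ and $r$, up to $\eps$, at $p=\frac{4n+3}7$ for $n\ge6$. His result contains Corollary \ref{cor} when $n\ge8$. The main point of Theorem \ref{main} is therefore the hypothesis \eqref{convex}. Under that hypothesis Wolff's argument gives $r=\infty$ (see \cite{GZ,Mo}), and for $n=3$ one has the volume estimates of \cite{WZ,GWZ}. We know of no earlier estimate with the sharp power of $m$ for $n\ge4$. In those dimensions \eqref{convex} allows compression near quadrics \cite{G2}, so it is a substantially weaker assumption than \eqref{parallel}. We do not determine the largest $p$ that is admissible under \eqref{convex}, and we do not remove the $\eps$.

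We shall prove a continuous version of Theorem \ref{main}. A \emph{body} is an origin-symmetric convex body in $\R^d$. A set $\LL\subset\R^{2d}$ of lines has \emph{density at most $\Delta$} if
\[
|\LL\cap(l+B\times B)|\le\Delta|B|\quad\text{for all lines $l$ and all bodies $B$.}
\]
Throughout, $p=\frac{d+3}2$, $\theta=\frac pq=\frac{d+1}{2d}$ and $\beta=1-\theta=\frac{d-1}{2d}$.

\begin{theorem}\label{cont}
Let $\eps>0$, $0<\delta<1$ and $\lambda,\Delta\ge\delta$. Let $\LL\subset\{|x|,|v|\le C\}$ have density at most $\Delta$, and let $E\subset\R^n$ satisfy $X\chi_E\ge\lambda$ on $\LL$. Then
\[
|E|\gtrsim\delta^\eps\lambda^p|\LL|^\theta\Delta^{-1/d}.
\]
\end{theorem}

The hairbrush argument loses a factor when the planes through the stem contain many lines. We attach to each line a body $H(l)$ that contains the relative directions of the lines meeting it. If $H(l)$ is large, then rich planes occur in many directions, and Zhang's multilinear theorem for planes \cite{Z} forces $\Delta$ to be large. If $H(l)$ is small, then the hairbrush fills only a small part of $E$, and this repays the loss.

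The hairbrush and the two ends reduction are due to Wolff \cite{W1}, and the planar count is C\'ordoba's \cite{Co}. The idea of playing a hairbrush against the slab that contains it appears in \cite{W2,LT}. Our use of extremal configurations follows \cite{LT,WZ}. Lemma \ref{narrow} is an affine version of the reductions in \cite{TVV,BG}.

\section{Notation}

We write $\B$ for the unit ball of $\R^d$, $|\cdot|$ for Lebesgue measure, and $A\lesssim A'$ for $A\le CA'$, where $C$ may depend on $n$ and on the fixed small exponents. All sets are measurable and null sets are ignored. Bodies can always be chosen from a countable family, so the selections made below are measurable.

A \emph{configuration} on $\LL$ is a set $I\subset\LL\times[0,1]$. Put $Y(l)=\{t:(l,t)\in I\}$. We call $l$ and $z=l(t)$ \emph{incident} if $t\in Y(l)$, and then also write $(l,z)\in I$. The \emph{bush} at $z$ is the set of directions $v$ of the lines incident to $z$. Its measure is $\mu_I(z)$, and $E_I=\{\mu_I>0\}$. Thus
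\[
|I|=\int_\LL|Y(l)|\,dl=\int\mu_I(z)\,dz .
\]

From Section \ref{ext} on we consider a sequence of configurations, with $\delta=\delta_j\to0$, and we suppress the index $j$. Limits are taken along a fixed nonprincipal ultrafilter. We write $A\lessapprox A'$ if, for each $\eta>0$, the inequality $A\le\delta^{-\eta}A'$ holds for all $j$ in some set of the ultrafilter. We write $A\approx A'$ if $A\lessapprox A'\lessapprox A$. An event is \emph{dense} if its probability is $\approx1$. Otherwise its probability is at most $\delta^\eta$ for some $\eta>0$, and it is \emph{negligible}. Random quantities satisfy $A\lessapprox A'$ \emph{typically} if $\{A>\delta^{-\eta}A'\}$ is negligible for each $\eta>0$.

We use two conventions without further comment. First, an estimate that holds for each fixed $\eta>0$ also holds for some sequence $\eta_j\to0$. By this diagonal argument, the suprema and infima of exponents that occur below are attained. Second, an estimate proved for every sequence of choices is uniform, because one may make a worst choice for each $j$.

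\section{Derivation of Theorem \ref{main} and Corollary \ref{cor}}

Assume Theorem \ref{cont}. Tile $\R^n$ by $\delta$-cubes. By dyadic pigeonholing it suffices to bound $\mu|E|^{1/p'}$, where $E$ is the union of the cubes that meet between $\mu$ and $2\mu$ tubes. Pigeonholing again, we find $\lambda\gtrsim\delta$ and $\A'\subset\A$ such that each tube of $\A'$ meets $\sim\lambda/\delta$ cubes of $E$, and
\begin{equation}\label{count}
\mu|E|\lesssim\log(2/\delta)\,\lambda\,\delta^d\#\A'.
\end{equation}
Let $\LL=\bigcup_{l\in\A'}(l+\delta\B\times\delta\B)$, and let $E^*$ be the $C\delta$-neighbourhood of $E$. Then $|\LL|\sim\delta^{2d}\#\A'$, $|E^*|\sim|E|$, and $X\chi_{E^*}\gtrsim\lambda$ on $\LL$.

We claim that $\LL$ has density $O(m\delta^d)$. The tubes whose lines contribute to $\LL\cap(l+B\times B)$ lie in a convex set of volume $O(|B+\delta\B|)$. By \eqref{convex} there are $O(m\delta^{-d}|B+\delta\B|)$ of them, and each contributes $O(|B\cap\delta\B|^2)$. The claim follows because $|B+\delta\B|\,|B\cap\delta\B|\lesssim\delta^d|B|$.

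Theorem \ref{cont}, applied with a fixed power of $\delta$ in place of $\delta$, now gives
\[
|E|\gtrsim\delta^{\eps}\lambda^p\delta^{n-p}(\delta^d\#\A')^{p/q}m^{-1/d}.
\]
Take $p$-th roots, insert the result in \eqref{count}, and use $\frac1q-\frac1r=\frac1{dp}$. This proves \eqref{discrete}.

The directions of the tubes contained in a convex set $K$ lie in a convex set of measure $O(|K|)$ that contains a $\delta$-ball. So \eqref{parallel} implies \eqref{convex} with $O(m)$ in place of $m$. The discretization in \cite[Section 3]{LT} turns \eqref{discrete} into \eqref{xray} for any $\alpha>\frac np-1-\frac dr$. The right-hand side vanishes for \eqref{endpt}, and Corollary \ref{cor} follows.

\section{The two ends reduction}

Theorem \ref{cont} is a consequence of the following special case.

\begin{proposition}\label{te}
Let $\eps,\eta>0$, and let $\delta$ be sufficiently small. Suppose that $\delta\le\lambda\le1$, that $\delta\le\Delta\le\delta^{-1}$, and that $\LL\subset\{|x|,|v|\le C\}$ has density at most $\Delta$. Let $I$ be a configuration on $\LL$ with $\lambda\le|Y(l)|\le2\lambda$ and
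\begin{equation}\label{twoends}
|Y(l)\cap J|\le C|J|^\eps\lambda\quad\text{for all $l\in\LL$ and all intervals $J$.}
\end{equation}
Then
\begin{equation}\label{goal}
|I|/|E_I|\le\delta^{-\eta}\lambda^{1-p}|\LL|^\beta\Delta^{1/d}.
\end{equation}
\end{proposition}

To deduce Theorem \ref{cont}, we may assume that $\eps<\frac12$, that $\delta$ is small and that $\Delta\lesssim1$. Choose $Y(l)\subset\{t:l(t)\in E\}$ of measure $\lambda$, and let $J(l)$ be a dyadic interval maximizing $|Y(l)\cap J|/|J|^\eps$. Then $|J(l)|\ge\lambda^2$. At the cost of a factor $\log^2(1/\delta)$ in $|\LL|$, we may assume that $|J(l)|=u$ and $|Y(l)\cap J(l)|\in[\lambda',2\lambda']$, where $\lambda'\gtrsim\lambda^{1+2\eps}$.

Divide $\LL$ into classes $\LL_i$ according to $J(l)$ and to the $u$-cube containing the point of $l$ at the left endpoint of $J(l)$. The portions $E_i$ of $E$ used by these classes have bounded overlap. Dilate each class to unit scale. Then \eqref{twoends} holds, and the four parameters become $u^{-n}|E_i|$, $u^{-1}\lambda'$, $u^{-d}|\LL_i|$ and $Cu^{-d}\Delta$. Apply Proposition \ref{te} with a fixed power of $\delta$ in place of $\delta$. The powers of $u$ cancel, since $n-p-d\theta+1=0$, and we obtain
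\[
|E_i|\gtrsim\delta^{C\eta}(\lambda')^p|\LL_i|^\theta\Delta^{-1/d}.
\]
As $\theta<1$, summing in $i$ gives Theorem \ref{cont}.

\section{Extremal configurations}\label{ext}

Suppose that Proposition \ref{te} fails, for some $\eps$ and $\eta$, along a sequence $\delta\to0$. We shall obtain a contradiction by proving \eqref{goal} with $\lessapprox$ in place of the factor $\delta^{-\eta}$. From now on $\eta$ denotes other small constants.

We shall often \emph{prune} a configuration $I$ on $\LL$. This means repeatedly deleting the lines with $|Y(l)|<|I|/4|\LL|$ and the points with $\mu_I(z)<|I|/4|E_I|$. The thresholds are kept at their initial values, and we pass to the decreasing limit. Each line and each point is deleted at most once, so at least half of $I$ survives.

Call a configuration $I'\subset I$ on $\LL'\subset\LL$ \emph{full} if $|I'|\gtrapprox\lambda|\LL'|>0$, and put
\[
\Lambda(I')=\frac{|I'|}{|E_{I'}|\,|\LL'|^\beta}.
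\]
Prune a full $I'$ and consider the lines incident to one surviving point $(y_0,t_0)$. By \eqref{twoends}, each has a set of incident times $t$ of measure $\gtrapprox\lambda$ with $|t-t_0|\gtrapprox1$. The map $(v,t)\mapsto(y_0+(t-t_0)v,t)$ has Jacobian $|t-t_0|^d$, so $|E_{I'}|\gtrapprox\lambda|I'|/|E_{I'}|$. Hence $\Lambda(I')\lessapprox|\LL'|^{1/2d}$.

It follows that some full configuration maximizes $\Lambda$ up to $\approx$. We call any such configuration \emph{extremal}. It satisfies $|\LL'|\gtrapprox\delta^2$. Among the extremal configurations, choose one whose lines lie in a set $l_*+A\times A$, where $A$ is an ellipsoid of minimal volume up to $\approx$. Rename this configuration $I$ and its set of lines $\LL$.

Apply the map $(y,t)\mapsto(g(y-x_*-tv_*),t)$, where $g$ is linear and $gA=\B$. It multiplies $|E_I|$, $\mu_I$ and $\Delta$ by $|\det g|$, and $|\LL|$ by $|\det g|^2$. Since $2\beta+\frac1d=1$, it leaves \eqref{goal} unchanged. All of these quantities stay between fixed powers of $\delta$. We may therefore assume that $\LL\subset\B\times\B$, so that $\Delta\gtrsim|\LL|$, and that
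\begin{equation}\label{minimal}
\text{if the lines of an extremal configuration lie in $l+B\times B$, then $|B|\gtrapprox1$.}
\end{equation}

A \emph{refinement} of $I$ is a subset of measure $\approx|I|$. Refinements are extremal. After pigeonholing $\mu_I$ and pruning, we may assume, with $E=E_I$, that
\begin{equation}\label{unif}
|Y(l)|\approx\lambda\ \text{ on }\LL,\qquad\mu_I(z)\approx\mu\ \text{ on }E,\qquad\mu|E|\approx\lambda|\LL|.
\end{equation}
Any later refinement can be pruned so as to restore \eqref{unif}. Our task is to show that
\begin{equation}\label{target}
\mu^2\lessapprox\lambda^{-d-1}|\LL|^{1-1/d}\Delta^{2/d}.
\end{equation}

Extremality will be used in two ways. First, every full configuration $I'$ on $\LL'$ satisfies
\begin{equation}\label{expand}
|E_{I'}|/|E|\gtrapprox(|\LL'|/|\LL|)^\theta .
\end{equation}
The second way is the following lemma.

\begin{lemma}\label{classes}
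Let the sets $\LL_i\subset\LL$ have bounded overlap, and let $\mu_i(z)$ be the measure of the part of the bush at $z$ that comes from $\LL_i$. Suppose that $\sum_i\int_{\mu_i\ge\mu/N}\mu_i\gtrapprox|I|$ for some $N>0$. Then for some $i$ we have $(|\LL_i|/|\LL|)^\beta\gtrapprox1/N$. If $N\approx1$, then this $\LL_i$ carries an extremal configuration.
\end{lemma}

\begin{proof}
Let $I_i=\{(l,z)\in I:l\in\LL_i,\ \mu_i(z)\ge\mu/N\}$. Then $\sum_i|I_i|\gtrapprox\lambda\sum_i|\LL_i|$, so some $I_i$ is full on $\LL_i$. For this $i$ we have $\Lambda(I_i)\ge\mu N^{-1}|\LL_i|^{-\beta}$. Now compare with $\Lambda(I)\approx\mu|\LL|^{-\beta}$.
\end{proof}

\section{Hull uniformization}

We introduce a random walk $l_0,z_0,l_1,z_1,\dots$, with $l_k=(x_k,v_k)$. The pair $(l_0,z_0)$ is uniform in $I$. Given the past, $l_{k+1}$ is the line through $z_k$ whose direction is uniform in the bush at $z_k$. Then $z_{k+1}=l_{k+1}(t_{k+1})$, with $t_{k+1}$ uniform in $Y(l_{k+1})$. The walk is stationary. Given $z_0$, the lines $l_0$ and $l_1$ are independent and identically distributed.

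A \emph{system of hulls} for a refinement of $I$ consists of bodies $H(z)$ and $H(l)$ such that, in that refinement,
\begin{equation}\label{hull}
v-v'\in H(z)\subset H(l)\quad\text{whenever $l=(x,v)$ and $l'=(x',v')$ are incident to $z$.}
\end{equation}
Put $U=\sup|H(z)|$ and $V=\sup|H(l)|$. Note that $V\ge U\gtrapprox\mu$. Choose a refinement and a system of hulls that minimize $UV$ up to $\approx$. We may assume that $H(l)\subset2\B$. After pigeonholing and pruning, we may also assume that each $H(l)$ has inradius in $[h,2h]$, where $\delta^C\le h\lesssim1$. We rename this refinement $I$. It will not be changed again, and the walk always refers to it.

\begin{lemma}\label{robust}
Suppose that $D(l)$ are bodies with $|D(l)|\le V'$, and that the event $v_1-v_0\in D(l_0)$ is dense. Then $V'\gtrapprox V$. The same holds with $D(l_1)$ in place of $D(l_0)$.
\end{lemma}

\begin{proof}
There is a refinement $I'$ such that, for $(l,z)\in I'$, a proportion $\approx1$ of the bush at $z$ lies in $v+D(l)$. By \eqref{hull}, this part of the bush lies in $v+(D(l)\cap H(z))$.

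Suppose that $|D(l)\cap H(z)|\le\delta^\eta U$ on a dense subset of $I'$. For each $z$ that occurs, fix one such $l$ and keep only the corresponding part of the bush. This gives a refinement with hulls $2(D(l)\cap H(z))$ at the points and $2H(\cdot)$ at the lines, contrary to minimality.

So $|D(l)\cap H(z)|\gtrapprox U\ge|H(z)|$ on a refinement of $I'$. By convexity, $H(z)\subset KD(l)$ there, for some $K\approx1$. The bodies $H(z)$ and $KD(l)$ then form a system of hulls, and minimality gives $V'\gtrapprox V$. The last assertion follows by symmetry.
\end{proof}

\section{The transversality reduction}

We now use \eqref{minimal} to show that the walk cannot stay close to a proper subspace.

\begin{lemma}\label{narrow}
For each $l$, let $\Pi(l)$ be a nonzero orthogonal projection of $\R^d$. For every $\eta>0$ the event
\[
\|\Pi(l_0)-\Pi(l_1)\|+|\Pi(l_0)(v_1-v_0)|\le\delta^\eta
\]
is negligible. In particular, $|v_1-v_0|\gtrapprox1$ typically.
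\end{lemma}

\begin{proof}
Put $a(l)=(\Pi(l),\Pi(l)x,\Pi(l)v)$. Since $x_1-x_0=-t_0(v_1-v_0)$, the event implies $|a(l_0)-a(l_1)|\lesssim\delta^\eta$. Cover the range of $a$ by boundedly overlapping balls of radius $O(\delta^\eta)$, so that any two points this close lie in a common ball. Let $\LL_i$ be the preimages of these balls.

If the event is dense, then $\sum_i\int\mu_i^2\gtrapprox\mu^2|E|$. Since $\mu_i\lessapprox\mu$, Lemma \ref{classes} applies with some $N\approx1$, and some $\LL_i$ carries an extremal configuration. Fix $l_*\in\LL_i$. Then $\LL_i\subset l_*+B\times B$, where $B=\{y\in2\B:|\Pi(l_*)y|\le C\delta^\eta\}$. This contradicts \eqref{minimal}.
\end{proof}

Define positive semidefinite matrices by $M_0=0$ and
\[
M_k(l)=\Ex\Big[\sum_{i=1}^k(v_i-v_{i-1})\otimes(v_i-v_{i-1})\,\Big|\,l_0=l\Big].
\]

\begin{lemma}\label{rank}
For $1\le k\le d-1$, the $(k+1)$-st largest eigenvalue of $M_k(l_0)$ is typically $\gtrapprox1$.
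\end{lemma}

\begin{proof}
We induct on $k$. Suppose that this eigenvalue is at most $\delta^\eta$ on a dense set of lines $\LL'$. Let $\Pi(l)$ be the projection onto the orthogonal complement of $k$ top eigenvectors of $M_k(l)$. By Cauchy--Schwarz, the event $l_0,l_1\in\LL'$ is dense.

Consider the random matrix $M=(v_1-v_0)\otimes(v_1-v_0)+M_{k-1}(l_1)$. Its $k$-th largest eigenvalue is typically $\gtrapprox1$. This follows from Lemma \ref{narrow} if $k=1$, and from the inductive hypothesis otherwise. Also
\[
\Ex[M\mid l_0]=M_k(l_0),\qquad\Ex[M\mid l_1]=M_1(l_1)+M_{k-1}(l_1)\le2M_k(l_1).
\]
By Markov's inequality, we therefore have $\tr(\Pi(l_i)M)\le\delta^{\eta/2}$ for $i=0,1$ on a dense event.

Outside a negligible part of this event, the kernels of $\Pi(l_0)$ and $\Pi(l_1)$ both make an angle at most $\delta^{\eta/5}$ with the span of $k$ top eigenvectors of $M$. Moreover $|\Pi(l_0)(v_1-v_0)|\le\delta^{\eta/4}$. This contradicts Lemma \ref{narrow}.
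\end{proof}

\section{The hairbrush argument}

Let $0<\tau<1$ with $\tau\approx1$. A \emph{hair} of $l_0$ is a line $l$ with $|v-v_0|\ge\tau$ such that $l$ and $l_0$ are incident to a common point. For a point $z=(y,t)$ not on $l_0$, let $e$ be a unit vector parallel to $y-x_0-tv_0$, and put
\[
g(l_0,z)=|\{b\in\R:\text{the line through $z$ with direction $v_0+be$ is a hair of $l_0$}\}|.
\]
When $l_1$ is a hair of $l_0$, let
\[
\gamma=\int_0^1g(l_0,l_1(t))\,dt,
\]
and otherwise let $\gamma=0$. Thus $\gamma$ measures how many hairs cross $l_1$ inside the plane of $l_0$ and $l_1$. It plays the role of the plate number in \cite{W2,LT}.

The proof now comes down to two estimates.

\begin{proposition}\label{planes}
For every $\tau\approx1$ we typically have $\gamma\lessapprox\gamma_0$, where $\gamma_0=(\Delta/V^2)^{1/d}$.
\end{proposition}

\begin{proposition}\label{slab}
There are a number $R\ge1$ and sets $S(l)\subset E$ such that $|S(l)|\lessapprox|E|/R$, the event $z_1\in S(l_0)$ is dense, and
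\begin{equation}\label{Rbound}
R^dV^2\Delta\gtrapprox\lambda^{d(d-1)}|\LL|.
\end{equation}
\end{proposition}

Let us deduce \eqref{target} from them. By Lemma \ref{narrow} and \eqref{twoends}, we can choose $\tau\approx1$ so that the event $z_1\in S(l_0)$ remains dense after intersection with
\[
\Omega=\{|v_1-v_0|\ge\tau,\ |t_1-t_0|\ge\tau\}.
\]
When $l_1$ is a hair, $\Ex[g(l_0,z_1)\mid l_0,l_1]\le\gamma/|Y(l_1)|$. By Proposition \ref{planes} and Markov's inequality, we may therefore also impose $g(l_0,z_1)\lessapprox\gamma_0/\lambda$ and still have a dense event.

Fix $l_0$. By \eqref{unif}, the triple $(t_0,v_1,t_1)$ has density $\lessapprox(\lambda^2\mu)^{-1}$. For fixed $t_0$, the map $(v_1,t_1)\mapsto z_1$ has Jacobian $|t_1-t_0|^d$. For fixed $z=(y,t)$, write $y-x_0-tv_0=se$. The line from $l_0(t_0)$ to $z$ has direction $v_0+be$ with $b=s/(t-t_0)$, and on $\Omega$ we have $|db/dt_0|=|b|/|t-t_0|\ge\tau$. So the law of $z_1$ on $\Omega$, given $l_0$, has density
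\[
\lessapprox(\lambda^2\mu)^{-1}g(l_0,z).
\]
Integrating over the part of $S(l_0)$ where $g\lessapprox\gamma_0/\lambda$, we find
\[
1\lessapprox\frac{\gamma_0}{\lambda^3\mu}\cdot\frac{|E|}R\approx\frac{\gamma_0|\LL|}{\lambda^2\mu^2R}.
\]
By \eqref{Rbound}, $\gamma_0/R\lessapprox\lambda^{1-d}(\Delta^2/|\LL|)^{1/d}$. This gives \eqref{target}. Only the two propositions remain to be proved.

\section{Proof of Proposition \ref{planes}}

We use the affine-invariant multilinear theorem for planes of Zhang \cite{Z}, which extends Guth's endpoint theorem for lines \cite{G1}. In the case we need, it reads as follows. Let $\mathcal F$ be a finite family of affine $2$-planes in $\R^{2d}$, and let $\chi_P$ be the indicator function of the unit neighbourhood of $P$. Then
\begin{equation}\label{zhang}
\int_{\R^{2d}}\Big(\sum_{P_1,\dots,P_d\in\mathcal F}\chi_{P_1}\cdots\chi_{P_d}\,|P_1\wedge\dots\wedge P_d|\Big)^{\frac1{d-1}}\lesssim(\#\mathcal F)^{\frac d{d-1}}.
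\end{equation}
Here $|P_1\wedge\dots\wedge P_d|$ is the volume spanned by orthonormal bases of the directions of the $d$ planes.

Our planes have the form $P=\{l+(ae,be):a,b\in\R\}$, with $e=e(P)$ a unit vector. For them the wedge equals $\det(e_1,\dots,e_d)^2$. Let $\sigma$ be a finite measure on such planes, and let $\mathcal H_P$ be area measure on $P$. Suppose that $M$ is a locally integrable function with values in the positive semidefinite matrices, and that $M(l)\,dl\le\int e\otimes e\;\mathcal H_P\,d\sigma(P)$. Then
\begin{equation}\label{zhang2}
\int(\det M)^{\frac1{d-1}}\,dl\lesssim\|\sigma\|^{\frac d{d-1}}.
\end{equation}
Indeed, the average of $M$ over the ball of radius $s$ about $l$ is
\[
\lesssim s^{2-2d}\int_{\operatorname{dist}(l,P)\le s}e\otimes e\,d\sigma(P).
\]
Expand the determinant of this matrix by the Cauchy--Binet formula. Then apply \eqref{zhang} at scale $s$; it extends from finite families to measures by approximation. The powers of $s$ cancel, and Fatou's lemma as $s\to0$ gives \eqref{zhang2}.

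Now suppose that the event $\gamma^d\ge\delta^{-\eta}\Delta/V^2$ is dense. Let $e$ be a unit vector parallel to $v_1-v_0$. Let $N_\rho$ be the area of the set of $(a,b)\in[-\rho,\rho]^2$ for which $l_1+(ae,be)$ is a hair of $l_0$. The lines counted by $\gamma$ are $l_1+(-tbe,be)$, with $0\le t\le1$. Substituting $a=-tb$ gives
\[
\gamma\lesssim\sum_{\rho\lesssim1\text{ dyadic}}N_\rho/\rho .
\]
Since $N_\rho\le4\rho^2$, the scales $\rho\le\delta^C$ can be discarded. So there are a scale $\rho$ and a dense event $\PP$ on which $l_1$ is a hair and $N_\rho\ge N$, where
\begin{equation}\label{Ndef}
N^d=\delta^{-\eta/2}\rho^d\Delta/V^2 .
\end{equation}

Put $\Sigma(l)=\Ex[\chi_\PP\,e\otimes e\mid l_1=l]$. We claim that
\begin{equation}\label{det}
\det\Sigma(l)\ge\delta^{\eta/4}V^2\quad\text{on a dense set of lines.}
\end{equation}
If not, then outside a negligible set we can choose $\Sigma'(l)\ge\Sigma(l)$ with determinant $\delta^{\eta/4}V^2$. Then $\Ex[\chi_\PP\langle\Sigma'^{-1}e,e\rangle\mid l_1]\le d$. By Markov's inequality, on a dense event $v_1-v_0$ lies in an ellipsoid that depends only on $l_1$ and has volume $\lessapprox\delta^{\eta/8}V$. This contradicts Lemma \ref{robust}.

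We next describe the law of $l_1$ plane by plane. Given $l_0$, the pair $(t_0,v_1)$ has density $\approx(\lambda\mu)^{-1}$ on its support. Write $l_1=l_0+(ae,be)$, so that $a=-t_0b$ and $dt_0\,dv_1=|b|^{d-2}\,da\,db\,de$. For hairs we have $\tau\le|b|\le2$. So the law of $l_1$, restricted to hairs, is $\int\nu_{l_0,e}\,de$. Here $\nu_{l_0,e}$ is a measure on the plane $P(l_0,e)=\{l_0+(ae,be)\}$, and its density is $\approx(\lambda\mu)^{-1}$ at each hair.

Tile $\R^{2d}$ by cubes $Q$ of side $\rho$, and let $Q^*$ be the concentric cube of side $5\rho$. If $P(l_0,e)\cap Q$ contains a line $l_1$ for which $\PP$ holds, then $\nu_{l_0,e}(Q^*)\gtrapprox N/\lambda\mu$. In all cases, therefore,
\[
\chi_\PP\chi_Q\,\nu_{l_0,e}\lessapprox N^{-1}\nu_{l_0,e}(Q^*)\,\mathcal H_{P(l_0,e)}.
\]
Multiply by $e\otimes e$, integrate in $e$, and average over $l_0$. Recall that $l_1$ has density $\approx|\LL|^{-1}$ on $\LL$. We see that \eqref{zhang2} applies to $M=\chi_{\LL\cap Q}\Sigma/|\LL|$, with
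\[
\|\sigma\|\lessapprox N^{-1}\Prob(l_1\in Q^*)\approx\frac{|\LL\cap Q^*|}{N|\LL|}.
\]
The density hypothesis gives $|\LL\cap Q^*|\lesssim\Delta\rho^d$. Hence
\[
\int_{\LL\cap Q}(\det\Sigma)^{\frac1{d-1}}\lessapprox(\Delta\rho^d/N^d)^{\frac1{d-1}}\,|\LL\cap Q^*|.
\]
Summing over $Q$ and using \eqref{det}, we get $\delta^{\eta/4}V^2N^d\lessapprox\Delta\rho^d$. This contradicts \eqref{Ndef}. \qed

\section{Proof of Proposition \ref{slab}}

We first show that the point hulls are not too small: typically
\begin{equation}\label{point}
|H(z_0)+h\B|^2\gtrapprox h^{d+1}|\LL|/\Delta .
\end{equation}
Suppose that $|H(z)+h\B|\le Nh^d$ on a dense set of points. Partition $\LL$ into sets $\LL_i$ by cubes of side $h$, so that $|\LL_i|\lesssim\Delta h^d$. At each of these points, the incident lines meet only $O(N)$ of the $\LL_i$. So half of the bush comes from classes with $\mu_i(z)\gtrapprox\mu/N$. Lemma \ref{classes} and the bound $\Delta\gtrsim|\LL|$ give
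\[
N^2\gtrapprox\big(|\LL|/\Delta h^d\big)^{\frac{d-1}d}\gtrsim h^{1-d}|\LL|/\Delta .
\]
This proves \eqref{point}.

Since $H(l_0)$ has inradius at most $2h$, there is a unit vector $\xi=\xi(l_0)$ with $|\xi\cdot y|\le2h$ on $H(l_0)$. Put
\[
\phi(y,t)=\xi\cdot(y-x_0-tv_0),\qquad w_k=\max\Big(h,\ \max_{1\le i\le k}|\xi\cdot(v_i-v_0)|\Big).
\]
The affine function $\phi$ vanishes on $l_0$ and has slope $\xi\cdot(v_i-v_0)$ along $l_i$. Hence $|\phi(z_k)|\le kw_k$. By \eqref{hull}, $w_1\le2h$.

By Lemma \ref{rank}, typically $\xi\cdot M_{d-1}(l_0)\xi\gtrapprox1$. The increments $v_i-v_{i-1}$ are bounded, so $w_{d-1}\gtrapprox1$ on a dense event. If $d=2$, this says that $h\approx1$, whence $V\approx1$, and we may take $R=1$ and $S(l)=E$. Assume from now on that $d\ge3$.

By pigeonholing there are dyadic numbers $h\approx\omega_1\le\dots\le\omega_{d-1}\approx1$ and a dense event $\PP$ on which \eqref{point} holds and $\omega_k\le w_k<2\omega_k$ for all $k$. For $1\le k\le d-2$ put
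\[
a_k=\omega_{k+1}/\omega_k,\qquad b_k=\max(1,\lambda a_k).
\]
Thus $\prod_ka_k\approx h^{-1}$.

Consider one path in $\PP$. The body $H(l_1)$ contains $h\B$ and $v_2-v_1$, so its width in the direction $\xi$ is $\gtrsim w_2$. On the other hand, $H(z_0)\subset H(l_0)\cap H(l_1)$, so
\[
H(z_0)+h\B\subset2H(l_1)\cap\{|\xi\cdot y|\le4h\}.
\]
The right-hand side has volume $\lesssim Vh/w_2\approx V/a_1$. Together with \eqref{point} this gives
\begin{equation}\label{Vbound}
V^2\Delta\gtrapprox a_1^2\,h^{d+1}|\LL| .
\end{equation}

We now construct $S(l_0)$, working backwards along the walk. Fix $l_0$, and put $c=\Prob(\PP)/10d\approx1$. For $2\le k\le d-1$, call a line $l$ \emph{$k$-steep} if $a_{k-1}=1$ or $|\xi\cdot(v-v_0)|\ge\omega_k$. On $\PP$ the line $l_k$ is $k$-steep. Let $\LL_{d-1}$ be the set of $(d-1)$-steep lines of $\LL$. For $k=d-2,\dots,1$, define the following sets.
\begin{itemize}
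\item $S_k$ is the set of $z\in E$ such that $|\phi(z)|\le2d\omega_k$ and at least a proportion $c$ of the bush at $z$ comes from $\LL_{k+1}$.
\item If $k\ge2$, $\LL_k$ is the set of $k$-steep lines $l\in\LL$ such that $l(t)\in S_k$ for at least a proportion $c$ of the times $t\in Y(l)$.
\end{itemize}
By the Markov property,
\[
\Prob(\PP,\ l_{k+1}\in\LL_{k+1},\ z_k\notin S_k)\le c,\qquad\Prob(\PP,\ z_k\in S_k,\ l_k\notin\LL_k)\le c .
\]
Hence $z_1\in S_1$ with probability at least $\Prob(\PP)/2$. We take $S(l_0)=S_1$.

It remains to bound $|S_1|$. A $(k+1)$-steep line spends time $O(1/a_k)$ in the slab $|\phi|\le2d\omega_k$. Counting the incidences between $S_k$ and $\LL_{k+1}$, we get $\mu|S_k|\lessapprox\min(\lambda,1/a_k)\,|\LL_{k+1}|$. By \eqref{unif}, this says that
\[
\frac{|S_k|}{|E|}\lessapprox\frac1{b_k}\,\frac{|\LL_{k+1}|}{|\LL|}\qquad(1\le k\le d-2).
\]
For $2\le k\le d-2$, the incidences between $\LL_k$ and $S_k$ form a full configuration on $\LL_k$, unless $\LL_k$ is null. So \eqref{expand} gives
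\[
\frac{|\LL_k|}{|\LL|}\lessapprox\Big(\frac{|S_k|}{|E|}\Big)^{1/\theta}.
\]
Chaining these inequalities and using $\theta<1$, we obtain $|S_1|\lessapprox|E|/R$, where
\[
R=b_1\prod_{k=2}^{d-2}b_k^{1/\theta}.
\]

Finally, $d/\theta=2d^2/(d+1)\ge d+1$ because $d\ge3$. Since $b_k\ge1$ and $b_k\ge\lambda a_k$,
\[
R^d\ge(\lambda a_1)^{d-1}\prod_{k=2}^{d-2}(\lambda a_k)^{d+1}\approx\lambda^{d^2-d-4}\,a_1^{-2}\,h^{-d-1}.
\]
Multiplying by \eqref{Vbound} and using $\lambda\le1$ gives \eqref{Rbound}. This proves Proposition \ref{slab}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{Ch} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. 33 (1984), 891--910.

\bibitem{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977), 1--22.

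\bibitem{Dr} S. Drury, \emph{$L^p$ estimates for the X-ray transform}, Illinois J. Math. 27 (1983), 125--129.

\bibitem{G1} L. Guth, \emph{The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture}, Acta Math. 205 (2010), 263--286.

\bibitem{G2} L. Guth, \emph{Introduction to the proof of the Kakeya conjecture}, preprint, 2025.

\bibitem{GWZ} L. Guth, H. Wang and J. Zahl, \emph{A streamlined proof of the Kakeya set conjecture in $\R^3$}, arXiv:2601.14411.

\bibitem{GZ} L. Guth and J. Zahl, \emph{Polynomial Wolff axioms and Kakeya-type estimates in $\R^4$}, arXiv:1701.07045.

\bibitem{HRZ} J. Hickman, K. M. Rogers and R. Zhang, \emph{Improved bounds for the Kakeya maximal conjecture in higher dimensions}, arXiv:1908.05589.

\bibitem{KZ} N. H. Katz and J. Zahl, \emph{A Kakeya maximal function estimate in four dimensions using planebrushes}, arXiv:1902.00989.

\bibitem{LT} I. {\L}aba and T. Tao, \emph{An x-ray transform estimate in $\R^n$}, Rev. Mat. Iberoamericana 17 (2001), 375--407; arXiv:math/9909032.

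\bibitem{Mo} T. Moreira, \emph{Refinements on the restriction and Kakeya problems range in $\R^4$}, arXiv:2610.06181.

\bibitem{Ob} R. Oberlin, \emph{Two bounds for the x-ray transform}, arXiv:math/0610942.

\bibitem{OAI} OpenAI, \emph{The Kakeya maximal conjecture in three dimensions} and \emph{Every four-dimensional Kakeya set has full Hausdorff dimension}, preprints, 2026.

\bibitem{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998), 967--1000.

\bibitem{WZ} H. Wang and J. Zahl, \emph{Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions}, arXiv:2502.17655.

\bibitem{W1} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana 11 (1995), 651--674.

\bibitem{W2} T. Wolff, \emph{A mixed norm estimate for the X-ray transform}, Rev. Mat. Iberoamericana 14 (1998), 561--600.

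\bibitem{Z} R. Zhang, \emph{The endpoint perturbed Brascamp--Lieb inequalities with examples}, Anal. PDE 11 (2018), 555--581.

\end{thebibliography}

\end{document}
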